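\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\operatorname{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\He}{\mathrm{He}}

\title{The harmonic mean $\chi^2$ test for correlated studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\textbf{Abstract}: The harmonic mean $\chi^2$ test has a closed-form one-sided
$p$-value if the studies are independent. Here the study-specific test statistics
are allowed to be correlated normal. For any number of studies, any weights and
any level, the usual $p$-value is shown to be valid if no correlation is positive,
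and anti-conservative if no correlation is negative and at least one is positive.
For the latter case a corrected $p$-value is derived. It is valid at every level
and reduces to the original formula under independence. Its scale factor is always
optimal. Its multiplicative constant is optimal for two studies and for
equicorrelated, equally weighted studies, and for general nonnegative correlations
the optimal constant is shown to be valid beyond an explicit threshold. All these
bounds concern tail probabilities, not Laplace transforms. A sensitivity analysis
of five trials of Carvedilol illustrates the method.
\end{minipage}
\end{center}

\section{Introduction}

A method that is meant to substantiate a finding should not let one strong study
make up for an unconvincing one. The harmonic mean $\chi^2$ test of
\citet{Held2020} meets this requirement. Given test statistics $Z_1,\dots,Z_n$ and
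weights $w_1,\dots,w_n>0$, it uses
\begin{equation}\label{eq:X}
X=\Bigl(\sum_{i=1}^n a_i^2/Z_i^2\Bigr)^{-1/2},
\qquad a_i=\sqrt{w_i}\Big/\sum_{j=1}^n\sqrt{w_j},
\end{equation}
and claims success if every $Z_i$ is positive and $X$ is large. Write
$Q(x)=2[1-\Phi(x)]$ for the probability that a $\chi^2(1)$ variable exceeds $x^2$.
Held's main result is that, for independent standard normal $Z_i$, the statistic
$X^2$ is $\chi^2(1)$ and
\begin{equation}\label{eq:held}
\Pr(Z_1>0,\dots,Z_n>0,\ X\ge x)=2^{-n}Q(x).
\end{equation}

Independence fails if the studies share patients. For example, comparisons of
several treatment arms with one control arm, all of the same size, have pairwise
correlation $1/2$. It is then natural to ask whether the right-hand side of
\eqref{eq:held} is still a valid $p$-value and, if it is not, what should replace it.

\citet[Appendix A]{Held2020} remarks that the $\chi^2(1)$ law persists under
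dependence. This is not so: if all $Z_i$ coincide and the weights are equal, then
$X^2=nZ_1^2$. The theorem cited there, conjectured by \citet{DrtonXiao2016} and
proved by \citet{PillaiMeng2016}, is about a different statistic. It says that for
normal $Z$ with mean zero and correlation matrix $R$, the reciprocal of
\begin{equation}\label{eq:L}
L_a=\sum_{i,j}R_{ij}\,\frac{a_ia_j}{Z_iZ_j}
\end{equation}
is $\chi^2(1)$. The strongest result I know for $X$ itself is a step in the recent
proof of the Gaussian product inequality by \citet{OuimetGreaves2026}:
\begin{equation}\label{eq:OG}
\E\exp\{-s^2/(2X^2)\}\ge e^{-s},\qquad s>0,
\end{equation}
with strict inequality if $R$ is nonsingular and $R\ne I$. It is closely related to
the strong polarization inequality \citep{MartinezOrtega2026,Galicer2026}.
Inequality \eqref{eq:OG} compares Laplace transforms, so it does not order tail
probabilities. Moreover, neither result involves the signs of the $Z_i$, which
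supply the factor $2^{-n}$ in \eqref{eq:held}. The later comparison of the test with
its competitors in \citet{Held2024} assumes independence, and the work of
\citet{Wilson2019} and \citet{Chen2024} on dependence concerns the harmonic mean of
$p$-values, which is another statistic.

In this paper I extend \eqref{eq:held} to correlated studies. Section~\ref{sec:dir}
determines the direction of the error in \eqref{eq:held} when the correlations have
a common sign. Section~\ref{sec:p} gives a corrected $p$-value and shows in which
sense it is optimal. Both results contain \eqref{eq:held} as a case of equality.
The size of the correction is examined in Section~\ref{sec:comp}, and
Section~\ref{sec:app} revisits the Carvedilol trials. Section~\ref{sec:disc} lists
what remains open. The proofs are in the Appendix.

\section{The harmonic mean $\chi^2$ test under correlation}

Throughout, $n\ge2$ and $Z=(Z_1,\dots,Z_n)$ is normal with mean zero and a
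nonsingular correlation matrix $R$. The weights $a_i>0$ in \eqref{eq:X} sum to one.
Inequalities such as $Z>0$ and $R\ge0$ are meant entrywise. The Type I error rate
of the test with critical value $x^2$ is
\[
T(x)=\Pr(Z>0,\ X\ge x),
\]
and $\pi_R=\Pr(Z>0)=T(0)$ is the probability that all effect estimates are
positive. The rejection region is increasing in each $Z_i$. Every upper bound on
$T(x)$ therefore also holds if some of the means are negative.

\subsection{The direction of the error}\label{sec:dir}

Correlation changes both the probability that all signs are positive and the
distribution of $X$ given that they are. If the correlations have a common sign,
these two effects work in the same direction.

\begin{theorem}\label{thm:sign}
Let $R\ne I$ and $x>0$.
\begin{enumerate}
\item[(a)] If $R\ge0$, then $T(x)>\pi_R\,Q(x)\ge2^{-n}Q(x)$.
\item[(b)] If $R_{ij}\le0$ for all $i\ne j$, then $T(x)\le\pi_R\,Q(x)\le2^{-n}Q(x)$.
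\item[(c)] If $R_{jk}<0$ and $a_j^2>1-R_{jk}^2$ for some $j\neq k$, then
$T(x)/Q(x)\to0$ as $x\to\infty$.
\end{enumerate}
\end{theorem}

By (a) and (c), the $p$-value \eqref{eq:held} is anti-conservative for all weights
and all $x>0$ if and only if $R\ge0$ and $R\neq I$. Part (a) also shows that
replacing $2^{-n}$ by the correct sign probability $\pi_R$ does not repair it. Part
(a) is the substantial one. Its proof, in Appendix~\ref{app:sign}, treats the
weights as variables and rests on a degenerate heat equation, which also gives a
short proof of the Pillai--Meng theorem.

\subsection{$P$-values}\label{sec:p}

The correction requires one convex minimization. The function
$z^\top R^{-1}z+\sum_i a_i^2/z_i^2$ is strictly convex on $(0,\infty)^n$ and tends to
infinity at the boundary and at infinity. Let $z^*$ be its unique minimizer, so that
\begin{equation}\label{eq:zstar}
z^*=RDz^*,\qquad D=\diag\bigl(a_i^2/z_i^{*4}\bigr),
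\qquad\text{and put}\quad \mu=\sum_{i=1}^n a_i^2/z_i^{*2}.
\end{equation}
The matrix $RD$ has positive eigenvalues $\lambda_1,\dots,\lambda_n$, where we may
take $\lambda_1=1$ by \eqref{eq:zstar}. Define
\begin{equation}\label{eq:k0}
\kappa_0=\det(I+3RD)^{-1/2}=\frac12\prod_{j=2}^n(1+3\lambda_j)^{-1/2}.
\end{equation}
If $R\ge0$, then $RD$ is a nonnegative matrix with the positive eigenvector $z^*$,
so all $\lambda_j\le1$ by the Perron--Frobenius theorem. In this case define also
\begin{equation}\label{eq:k1}
\kappa_1=\frac12\biggl[\,4\prod_{j=2}^n\lambda_j^{1/(n-1)}
+\prod_{j=2}^n(1-\lambda_j)^{1/(n-1)}\biggr]^{-(n-1)/2}.
\end{equation}
The geometric mean is superadditive, so $\kappa_1\ge\kappa_0$. The two constants
agree if $\lambda_2=\dots=\lambda_n$.

\begin{theorem}\label{thm:p}
\mbox{}
\begin{enumerate}
\item[(a)] For every $R$ we have $T(x)\le\frac12Q(\mu x)$ for all $x\ge0$, and
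$T(x)/Q(\mu x)\to\kappa_0$ as $x\to\infty$.
\item[(b)] If $R\ge0$, then $T(x)\le\kappa_1Q(\mu x)$ for all $x\ge0$.
\item[(c)] If $R\ge0$, then
\begin{equation}\label{eq:sharp}
T(x)\le\kappa_0\,Q(\mu x)
\end{equation}
whenever $\mu^2x^2\ge6n$.
\item[(d)] If $R\geq 0$, then \eqref{eq:sharp} holds for all $x\ge0$ in each of the
following cases: $n=2$; all correlations are equal and all weights are equal; the
studies split into independent groups, each of which has at most two members or
has equal correlations and equal weights.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:p}. By the limit in (a), no bound of the form
$\kappa Q(\mu' x)$ can hold for all large $x$ with $\mu'>\mu$, or with $\mu'=\mu$ and
$\kappa<\kappa_0$. In this sense \eqref{eq:sharp} is optimal. For $R=I$ we have
$z_i^{*}=\sqrt{a_i}$, $D=I$, $\mu=1$ and $\kappa_0=\kappa_1=2^{-n}$, so (b) is an
equality and gives back \eqref{eq:held}. The elementary bound in (a) is then too
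large by a factor of $2^{n-1}$.

For a known $R\ge0$, let $\kappa=\kappa_0$ in the cases listed in (d), and
$\kappa=\min\{\kappa_1,1/2\}$ otherwise. If all effect estimates are positive and
$X=x$ is observed, report
\begin{equation}\label{eq:pval}
p=\kappa\,Q(\mu x),
\end{equation}
and report $p=1$ otherwise. Theorem~\ref{thm:p} gives $\Pr(p\le\alpha)\le\alpha$
for every $\alpha$. The price of using $\kappa_1$ is small unless the eigenvalues
are widely spread. For example, $n=3$, $\lambda_2=0.6$ and $\lambda_3=0.3$ give
$\kappa_0=0.217$ and $\kappa_1=0.225$.

The most important special case has equal weights and a common correlation
$\rho\ge0$. Let $\nu=1+(n-1)\rho$ be the usual design effect. Then $D=I/\nu$,
$\mu=1/\sqrt\nu$ and $\lambda_2=\dots=\lambda_n=(1-\rho)/\nu$, and \eqref{eq:pval}
becomes
\begin{equation}\label{eq:exch}
p=\left(\frac{1+(n-1)\rho}{4+(n-4)\rho}\right)^{(n-1)/2}
\left[1-\Phi\!\left(\frac{x}{\sqrt{1+(n-1)\rho}}\right)\right].
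\end{equation}
This is the exact $p$-value at $\rho=0$ and in the limit $\rho\to1$. In between it
is valid at every level, and its ratio to the exact $p$-value tends to one as
$x\to\infty$.

The assumption on the signs cannot simply be dropped from (d). For $n=2$, equal
weights and $\rho=-1/2$ we have $T(0)=1/6$, whereas $\kappa_0=1/\sqrt{40}<1/6$.

\subsection{Confidence intervals}

Suppose the estimates $\hat\theta_i$ of a common effect $\theta$ are jointly normal
with known standard errors $\sigma_i$ and known correlation matrix $R\ge0$. For a
candidate value $\theta_0$, compute \eqref{eq:pval} once from
$Z_i=(\hat\theta_i-\theta_0)/\sigma_i$ and once from $-Z_i$. The values $\theta_0$
for which both results exceed $(1-\gamma)/2$ form an interval with coverage at least
$\gamma$. The constants $\mu$ and $\kappa$ do not depend on $\theta_0$, so they are
computed only once.

\section{Comparison with the test for independent studies}\label{sec:comp}

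Solving \eqref{eq:exch} for $x^2$ at the level $0.025^2$ of the two-trials rule gives
the critical values in Table~\ref{tab:crit}. Under independence the critical value
decreases with $n$, because $n$ positive signs are strong evidence in themselves.
A common correlation weakens this evidence, and at $\rho=0.25$ the trend in the
table is already reversed.

\begin{table}[ht]
\centering
\begin{tabular}{lrrrr}
\hline
 & $\rho=0$ & $\rho=0.1$ & $\rho=0.25$ & $\rho=0.5$\\
\hline
$n=2$ & 9.1 & 10.2 & 11.8 & 14.7\\
$n=3$ & 7.9 & 9.9 & 13.1 & 18.8\\
$n=5$ & 5.4 & 9.1 & 15.3 & 26.8\\
\hline
\end{tabular}
\caption{Critical values for $X^2$ from \eqref{eq:exch} at one-sided level $0.000625$,
for $n$ equally weighted studies with common correlation $\rho$.}
\label{tab:crit}
\end{table}

The two theorems also bracket the consequences of ignoring the correlation. For two
comparisons with a shared control arm, $\rho=1/2$ and $\pi_R=1/3$. The uncorrected
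test at nominal level $0.000625$ then has a Type I error rate between $0.00083$ and
$0.0048$. For any $\rho>0$ we have $\mu<1$, so by Theorem~\ref{thm:p}(a) the ratio of
the actual to the nominal error rate tends to infinity as the nominal level tends
to zero.

\section{Application}\label{sec:app}

The five trials of Carvedilol analysed by \citet{Held2020} have one-sided $p$-values
$0.00025$, $0.0245$, $0.128$, $0.1305$ and $0.2575$. With equal weights they give
$x^2=5.86$ and, under independence, $p=0.00048$. These were separate trials, so
\eqref{eq:exch} serves here only as a sensitivity analysis. It gives $p=0.00059$ for
$\rho=0.01$, $p=0.00072$ for $\rho=0.02$ and $p=0.0024$ for $\rho=0.1$. The claim of
success at level $0.000625$ survives a common correlation of $0.01$, but the
corrected test no longer supports it at $0.02$.

\section{Discussion}\label{sec:disc}

The harmonic mean $\chi^2$ test tolerates negative correlation but not positive
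correlation, which is the kind produced by shared controls. If the correlations are
known from the design, two constants suffice to restore Type I error control
without any loss in the independent case.

The results fall short of a complete picture in three respects. First, I expect
\eqref{eq:sharp} to hold for every $R\ge0$ and every $x\ge0$. Outside the cases in
Theorem~\ref{thm:p}(d), I have proved this for $\mu^2x^2\ge6n$ only, and for smaller
$x$ the constant $\kappa_1$ is needed. Second, for correlations of mixed sign the
only general finite bound given here is the one in Theorem~\ref{thm:p}(a). Third,
the signs of the $Z_i$ could be ignored altogether. The analogue of
Theorem~\ref{thm:sign}(a) would then be $\Pr(X\ge x)\ge Q(x)$ for every $R$, which
would strengthen \eqref{eq:OG} to a stochastic ordering. I could neither prove nor
disprove this.

\appendix
\part*{Appendix}

Below, $O=(0,\infty)^n$, $\varphi$ is the standard normal density, and
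$N,N_1,N_2,\dots$ are independent standard normal variables. I use the classical
Laplace transform of the L\'evy distribution,
\begin{equation}\label{eq:levy}
\E e^{-s^2y^2/(2N^2)}=\int_0^\infty e^{-s^2/(2\xi^2)}\,2y\varphi(y\xi)\,d\xi=e^{-sy},
\qquad s,y>0.
\end{equation}
It implies that $\sum_i y_i^2/N_i^2$ has the law of $(\sum_iy_i)^2/N^2$ for
$y_i>0$, which is the fact behind \eqref{eq:held}.

\section{The direction of the error}\label{app:sign}

This section proves Theorem~\ref{thm:sign}. Normal orthant probabilities are
nondecreasing in each correlation \citep{Slepian1962}. Hence $\pi_R\ge2^{-n}$ in (a)
and $\pi_R\le2^{-n}$ in (b), and it remains to compare $T(x)$ with $\pi_RQ(x)$.

\subsection{A heat equation in the weights}

For $b\in[0,\infty)^n$ put $|b|=\sum_jb_j$ and $J=\{j:b_j>0\}$. Define
\[
u_j=b_j/z_j\ \ (j\in J),\qquad u_j=0\ \ (j\notin J),\qquad g=Ru,\qquad
L_b(z)=u^\top Ru .
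\]
Let $\psi:\R\to[0,1]$ be smooth and nonincreasing, with $\psi=0$ on $[0,\infty)$ and
$\psi=1$ on some half-line $(-\infty,-\delta]$. Let $\omega:\R^n\to[0,1]$ be smooth
with bounded gradient. Put
\[
F(b,\tau)=\E\bigl[\omega(Z)\,\psi(L_b(Z)-\tau)\bigr].
\]
By dominated convergence, $F$ is continuous on $[0,\infty)^n\times\R$.

\begin{lemma}\label{lem:heat}
For fixed $J\ne\emptyset$, the function $F$ is smooth in $\tau$ and in the positive
variables $b_j$, $j\in J$. It satisfies
\begin{equation}\label{eq:heat}
\sum_{j\in J}b_j\frac{\partial^2F}{\partial b_j^2}-2|b|\frac{\partial F}{\partial\tau}
=2\E\bigl[\psi'(L_b-\tau)\;g^\top\nabla\omega\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Since $R$ is positive definite, $L_b\le\tau$ bounds $1/|z_j|$ for all $j\in J$,
locally uniformly in $\tau$ and in the positive $b_j$. So $\psi(L_b(z)-\tau)$ vanishes
near the hyperplanes $z_j=0$, $j\in J$, and all its derivatives are bounded. This
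justifies differentiating under the expectation and integrating by parts. Below,
$\psi'$ and $\psi''$ are evaluated at $L_b-\tau$.

For $j\in J$ we have $\partial L_b/\partial b_j=2g_j/z_j$ and
$\partial^2L_b/\partial b_j^2=2/z_j^2$. Therefore
\[
\sum_{j\in J}b_j\frac{\partial^2F}{\partial b_j^2}=2A,\qquad
A=\E\Bigl[\omega\psi'\sum_{j\in J}\frac{b_j}{Z_j^2}
+2\omega\psi''\sum_{j\in J}\frac{b_jg_j^2}{Z_j^2}\Bigr].
\]
Now apply the Gaussian integration by parts formula
$\E[Z_jG]=\sum_kR_{jk}\E[\partial G/\partial z_k]$ to $G=u_j\omega\psi'$ and sum over
$j\in J$. We have $z_ju_j=b_j$ and $\partial u_j/\partial z_j=-b_j/z_j^2$. Also,
$\partial L_b/\partial z_k$ equals $-2g_kb_k/z_k^2$ for $k\in J$ and vanishes
otherwise. The result is
\[
|b|\,\E[\omega\psi']=-A+\E[\psi'\,g^\top\nabla\omega].
\]
As $\partial F/\partial\tau=-\E[\omega\psi']$, this proves \eqref{eq:heat}.
\end{proof}

The lemma also holds for $n=1$. With $\omega=1$ it shows that
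$F_0(y,\tau)=\E\psi(y^2/N^2-\tau)$ satisfies
$\partial^2F_0/\partial y^2=2\,\partial F_0/\partial\tau$ for $y>0$. So the left-hand
side of \eqref{eq:heat} vanishes if $F$ is replaced by $F_0(|b|,\tau)$.

\subsection{Proof of part (a)}

Let $R\ge0$, and let $\omega$ be nondecreasing in each coordinate and zero outside
$O$. Wherever $\nabla\omega\ne0$ we have $z\in O$, hence $u\ge0$ and $g=Ru\ge0$.
Since $\psi'\le0$, the right-hand side of \eqref{eq:heat} is nonpositive. For
$\varepsilon>0$ put
\[
V(b,\tau)=F(b,\tau)-\E[\omega(Z)]\,F_0(|b|,\tau)+\varepsilon\tau .
\]
Then, at every $b\ne0$,
\begin{equation}\label{eq:super}
\sum_{j\in J}b_j\frac{\partial^2V}{\partial b_j^2}-2|b|\frac{\partial V}{\partial\tau}
\le-2|b|\varepsilon<0 .
\end{equation}

Fix $\tau_0>0$ and consider $V$ on $[0,\infty)^n\times[0,\tau_0]$. We have
$V(b,0)=0$ and $V(0,\tau)=\varepsilon\tau\ge0$. Furthermore
$V\ge-F_0(|b|,\tau_0)$, and this lower bound tends to zero as $|b|\to\infty$. If $V$
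took a negative value, it would thus attain a negative minimum at a point with
$b\ne0$ and $\tau>0$. At that point $\partial^2V/\partial b_j^2\ge0$ for $j\in J$ and
$\partial V/\partial\tau\le0$, which contradicts \eqref{eq:super}. So $V\ge0$.

Take $b=a$ and $\tau=\tau_0=x^{-2}$. Let $\varepsilon\to0$, let $\omega$ converge
pointwise to the indicator of $O$, and let $\psi$ converge pointwise to the indicator
of $(-\infty,0)$. This gives
\begin{equation}\label{eq:Lorth}
\Pr(Z>0,\ L_a<x^{-2})\ge\pi_R\Pr(N^{-2}<x^{-2})=\pi_RQ(x).
\end{equation}
As $R\ge0$ and $R\ne I$, we have $L_a>X^{-2}$ on $O$. So the event in
\eqref{eq:Lorth} is contained in $\{Z>0,\ X\ge x\}$. The difference of the two events
contains the open set $\{Z>0,\ X^{-2}<x^{-2}<L_a\}$, which is nonempty because
$X^{-2}$ and $L_a$ are both homogeneous of degree $-2$. Hence $T(x)>\pi_RQ(x)$. \qed

\medskip
For $\omega=1$ and any nonsingular $R$, the right-hand side of \eqref{eq:heat} is
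zero. The same argument, applied to $F-F_0$ and to $F_0-F$, then gives $F=F_0$. This
is the theorem of \citet{PillaiMeng2016} for nonsingular $R$.

\subsection{Proof of parts (b) and (c)}

In (b), write $R=I-P$ with $P\ge0$. The spectral radius of $P$ is its largest
eigenvalue, which is less than one. Hence $R^{-1}-I=P+P^2+\cdots\ge0$. This standard
property is also the starting point of a density comparison in \citet{LyuWang2026}.
It shows that the density ratio
\[
\ell(z)=\det(R)^{-1/2}\exp\{-z^\top(R^{-1}-I)z/2\}
\]
is nonincreasing in each coordinate on $O$. The indicator of
$K=\{z\in O:\sum_ia_i^2/z_i^2\le x^{-2}\}$ is nondecreasing. A nonincreasing and a
nondecreasing function of independent variables have nonpositive covariance
\citep{Esary1967}. With $W=(|N_1|,\dots,|N_n|)$ we obtain
\[
T(x)=2^{-n}\E[\ell(W)\one_K(W)]\le2^{-n}\E[\ell(W)]\Pr(W\in K)=\pi_RQ(x).
\]

In (c), the event $\{Z>0,\ X\ge x\}$ implies $Z_j\ge a_jx$ and hence
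$Z_j-R_{jk}Z_k\ge a_jx$. The variable on the left has variance $1-R_{jk}^2<a_j^2$.
So $T(x)\le1-\Phi\bigl(a_jx/(1-R_{jk}^2)^{1/2}\bigr)=o(Q(x))$. \qed

\section{The corrected $p$-value}\label{app:p}

This section proves Theorem~\ref{thm:p}. By continuity we may assume $x>0$.

\subsection{Change of scale}

Put $Y=D^{1/2}Z$. Its covariance matrix $C=D^{1/2}RD^{1/2}$ has the eigenvalues
$\lambda_1,\dots,\lambda_n$. Define
\[
c_i=\frac{a_i^2}{\mu z_i^{*2}},\qquad e=(\sqrt{c_1},\dots,\sqrt{c_n})^\top,\qquad
h(z)=\Bigl(\sum_{i=1}^nc_i^2/z_i^2\Bigr)^{-1/2}.
\]
The $c_i$ sum to one, so $e$ is a unit vector. It equals $D^{1/2}z^*/\sqrt\mu$, so
$Ce=e$ by \eqref{eq:zstar}. Since $a_i^2/Z_i^2=\mu^2c_i^2/Y_i^2$, we have
$h(Y)=\mu X$. With $t=\mu x$ and $B=C^{-1}-I$ it follows that
\begin{equation}\label{eq:int}
T(x)=\beta_0\int_O\one\{h(z)\ge t\}\,e^{-|z|^2/2-z^\top Bz/2}\,dz,
\qquad\beta_0=(2\pi)^{-n/2}\det(C)^{-1/2},
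\end{equation}
where $|z|$ is the Euclidean norm. We have $Be=0$, and on $e^\perp$ the matrix $B$ has
the eigenvalues $1/\lambda_j-1$, $j\ge2$. If $R\ge0$, then $B$ is positive
semidefinite. This is the only way in which the assumption $R\ge0$ enters parts (b)
and (c).

Write $z=re+v$ with $v\in e^\perp$, so that $z^\top Bz=v^\top Bv$. In terms of
$\zeta_i=z_i/\sqrt{c_i}$ we have $r=\sum_ic_i\zeta_i$,
$h=(\sum_ic_i\zeta_i^{-2})^{-1/2}$ and $\partial\zeta_i/\partial r=1$. Two
applications of the power mean inequality give, on $O$,
\begin{equation}\label{eq:slope}
h\le r,\qquad\frac{\partial h}{\partial r}=h^3\sum_ic_i\zeta_i^{-3}\ge1 .
\end{equation}
For fixed $v$, the condition $z\in O$ restricts $r$ to a half-line, along which $h$
increases from $0$ to $\infty$. Let $r_t(v)\ge t$ be the point at which $h=t$.

\subsection{Proof of part (a)}

Integrating \eqref{eq:int} over $r$ gives
\begin{equation}\label{eq:fibre}
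T(x)=\beta_0\sqrt{2\pi}\int_{e^\perp}[1-\Phi(r_t(v))]\,e^{-v^\top C^{-1}v/2}\,dv .
\end{equation}
The measure multiplying $1-\Phi(r_t(v))$ is a probability measure, so $r_t\ge t$
yields $T(x)\le1-\Phi(t)=Q(t)/2$.

For fixed $v$ and $r\to\infty$, the relation $e^\top v=0$ gives
\[
\sum_ic_i\zeta_i^{-2}=r^{-2}\{1+3|v|^2/r^2+O(r^{-3})\}.
\]
Hence $h=r-3|v|^2/(2r)+O(r^{-2})$ and $r_t(v)=t+3|v|^2/(2t)+O(t^{-2})$. The ratio
$[1-\Phi(r_t(v))]/[1-\Phi(t)]$ is therefore at most one and tends to $e^{-3|v|^2/2}$.
Dominated convergence in \eqref{eq:fibre} gives
\[
\frac{T(x)}{1-\Phi(t)}\longrightarrow\prod_{j=2}^n\lambda_j^{-1/2}(3+1/\lambda_j)^{-1/2}
=2\kappa_0 .\tag*{\qed}
\]

\subsection{Proof of part (b)}

Put $q=|z|^2-h^2$, which is nonnegative on $O$ by \eqref{eq:slope}. The first step
turns \eqref{eq:held} into a statement about Lebesgue measure.

\begin{lemma}\label{lem:vol}
For every measurable $f\ge0$,
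\[
\int_Of(h,q)\,dz=\int_0^\infty\!\!\int_{\R^{n-1}}f(\xi,4|v|^2)\,dv\,d\xi .
\]
\end{lemma}

\begin{proof}
Let $W=(|N_1|,\dots,|N_n|)$. By \eqref{eq:levy}, $h(W)$ has the law of $|N_1|$. Both
$h(W)^2/|W|^2$ and $N_1^2/|W|^2$ depend only on the direction of $W$, so both are
independent of $|W|$. Their $m$-th moments thus both equal $\E N_1^{2m}/\E|W|^{2m}$.
As they are bounded, they have the same law. Consequently $(h(W),q(W))$ has the law
of $(|N_1|,N_2^2+\dots+N_n^2)$. Apply this to the function $f(h,q)e^{(h^2+q)/2}$ to
get
\[
2^n\int_Of(h,q)\,dz=2\int_0^\infty\!\!\int_{\R^{n-1}}f(\xi,|y|^2)\,dy\,d\xi ,
\]
and substitute $y=2v$.
\end{proof}

The second step is a form of the bathtub principle \citep[Theorem 1.14]{LiebLoss2001}.
Let $H(t)=\int_t^\infty e^{-\xi^2/2}d\xi$.

\begin{lemma}\label{lem:bath}
Let $\Omega\subset e^\perp$ have finite volume, and let $\Omega^*\subset\R^{n-1}$ be
the centred ball with the same volume. Then
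\[
\int_O\one\{h\ge t\}\,\one_\Omega(v)\,e^{-|z|^2/2}\,dz
\le H(t)\int_{\Omega^*}e^{-2|v|^2}\,dv .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the value of $e^{-2|v|^2}$ on the boundary of $\Omega^*$. Pointwise,
\[
\one_\Omega(v)\,e^{-q/2}\le\eta\,\one_\Omega(v)+(e^{-q/2}-\eta)_+ .
\]
Multiply by $\one\{h\ge t\}e^{-h^2/2}$ and integrate over $O$. For the first term on
the right, integrate over $r$ first and use $\partial h/\partial r\ge1$. This term
contributes at most $\eta\vol(\Omega)H(t)$. By Lemma~\ref{lem:vol}, the second term
contributes exactly
\[
H(t)\int_{\R^{n-1}}(e^{-2|v|^2}-\eta)_+\,dv
=H(t)\Bigl(\int_{\Omega^*}e^{-2|v|^2}dv-\eta\vol(\Omega)\Bigr).
\]
Adding the two contributions proves the lemma.
\end{proof}

Let $\beta$ be the geometric mean of $1/\lambda_j-1$, $j=2,\dots,n$. If $\beta>0$,
the ellipsoid $\{v^\top Bv\le y\}$ in $e^\perp$ has the same volume as the ball
$\{\beta|v|^2\le y\}$. Apply Lemma~\ref{lem:bath} to this ellipsoid and integrate over
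$y>0$ against $\frac12e^{-y/2}dy$. With \eqref{eq:int} we find
\[
T(x)\le\beta_0H(t)\int_{\R^{n-1}}e^{-(4+\beta)|v|^2/2}\,dv
=\det(C)^{-1/2}(4+\beta)^{-(n-1)/2}\,[1-\Phi(t)] .
\]
If $\beta=0$, the same bound follows from $e^{-v^\top Bv/2}\le1$ and
Lemma~\ref{lem:vol}. Since $\det C=\lambda_2\cdots\lambda_n$, the right-hand side
equals $\kappa_1Q(t)$. \qed

\subsection{Proof of part (c)}

The plan is to write the difference between the Laplace transforms of the two sides
of \eqref{eq:sharp} in a form that can be inverted. For $s>0$ let
\[
M(s)=\E\bigl[\one\{Y>0\}\,e^{-s^2/(2h(Y)^2)}\bigr].
\]
Put $f_0(z)=z^\top Bz/2$ and $f_i(z)=(z_i-c_i/z_i)^2/2$ for $i=1,\dots,n$. Replacing
$z$ by $\sqrt s\,z$ and using $\sum_ic_i=1$ gives the first of the two identities
\begin{align*}
M(s)&=\beta_0s^{n/2}e^{-s}\int_O\exp\Bigl\{-sf_0(z)-s\sum_{i=1}^nf_i(z)\Bigr\}dz,\\
\kappa_0e^{-s}&=\beta_0s^{n/2}e^{-s}\int_{\R^n}\exp\Bigl\{-sf_0(z)-s\sum_{i=1}^n2z_i^2\Bigr\}dz .
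\end{align*}
The second is a Gaussian integral, because $\det(C)\det(4I+B)=\det(I+3C)$.

The next step follows the rearrangement argument of \citet{BLL1974}. It uses the
elementary fact behind the Cauchy--Schl\"omilch substitution: for $y>0$, the set
$\{z>0:|z-c/z|\le y\}$ is the interval with endpoints $(\sqrt{y^2+4c}\pm y)/2$, so it
has length $y$ whatever the value of $c>0$. For
$\eta=(\eta_0,\dots,\eta_n)\in(0,\infty)^{n+1}$, the box
\[
\Pi=\{z\in O:f_i(z)\le\eta_i,\ i=1,\dots,n\}
\]
is therefore a translate of the centred box
$\Pi_0=\{z:2z_i^2\le\eta_i,\ i=1,\dots,n\}$. The set $\mathcal E=\{f_0\le\eta_0\}$ is
convex and symmetric. Among the translates of a symmetric convex set, the centred
one has the largest intersection with another such set \citep{Anderson1955}. Hence
\[
0\le\Delta(\eta):=\vol(\Pi_0\cap\mathcal E)-\vol(\Pi\cap\mathcal E)
\le\prod_{i=1}^n\sqrt{2\eta_i}.
\]
Apply $e^{-sf}=s\int_0^\infty\one\{f\le y\}e^{-sy}dy$ to each of the $n+1$ factors in
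both integrals above. This gives
\[
\kappa_0e^{-s}-M(s)=\beta_0s^{3n/2+1}\int e^{-s(1+\eta_0+\dots+\eta_n)}\Delta(\eta)\,d\eta .
\]
Let $k=\lceil3n/2\rceil+1$. For odd $n$, use in addition
$s^{-1/2}=\int_0^\infty e^{-sy}(\pi y)^{-1/2}dy$. In either case there is a
nonnegative measure $\Lambda$ on $[1,\infty)$ such that
\begin{equation}\label{eq:def}
\kappa_0e^{-s}-M(s)=\int s^ke^{-sy}\,\Lambda(dy)<\infty,\qquad s>0 .
\end{equation}

It remains to invert \eqref{eq:def}. Differentiating \eqref{eq:levy} $k$ times in $y$
gives
\[
s^ke^{-sy}=\int_0^\infty e^{-s^2/(2\xi^2)}\,\phi_k(\xi,y)\,d\xi,\qquad
\phi_k(\xi,y)=\Bigl(-\frac{\partial}{\partial y}\Bigr)^k\,2y\varphi(y\xi).
\]
The function $\phi_k$ is a polynomial in $(\xi,y)$ times $e^{-y^2\xi^2/2}$, and for
$y\ge1$ we have
\[
e^{-s^2/(2\xi^2)-y^2\xi^2/2}\le e^{-sy/2-\xi^2/4}.
\]
So $e^{-s^2/(2\xi^2)}\phi_k(\xi,y)$ is integrable with respect to $d\xi\,\Lambda(dy)$
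for every $s>0$. By \eqref{eq:levy} and \eqref{eq:def}, the two signed measures
\[
\kappa_0\Pr(|N|\in d\xi)-\Pr(Y>0,\ h(Y)\in d\xi)
\qquad\text{and}\qquad
\Bigl(\int\phi_k(\xi,y)\,\Lambda(dy)\Bigr)d\xi
\]
on $(0,\infty)$ give the same absolutely convergent integral to $e^{-s^2/(2\xi^2)}$ for
every $s>0$. By uniqueness of the Laplace transform in the variable $\xi^{-2}$, they
coincide. Evaluate both on $[t,\infty)$. Fubini's theorem applies because the
indicator of this interval is at most a constant times $e^{-1/(2\xi^2)}$. Since
$\int_t^\infty2y\varphi(y\xi)d\xi=Q(yt)$, we obtain
\begin{equation}\label{eq:hermite}
\kappa_0Q(t)-T(x)=2t^k\int\He_{k-1}(yt)\,\varphi(yt)\,\Lambda(dy),
\end{equation}
where $\He_m=(-1)^m\varphi^{(m)}/\varphi$ is the monic Hermite polynomial.

As $\Lambda$ is carried by $[1,\infty)$, the right-hand side of \eqref{eq:hermite} is
nonnegative once $t$ is at least the largest zero of $\He_{k-1}$. The zeros of $\He_m$
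are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and
off-diagonal entries $\sqrt1,\dots,\sqrt{m-1}$, so they are at most $2\sqrt{m-1}$. For
$m=\lceil3n/2\rceil$ we have $4(m-1)<6n$. Hence \eqref{eq:sharp} holds if
$t^2\ge6n$. \qed

\subsection{Proof of part (d)}

If $n=2$, or if both the correlations and the weights are equal, then
$\lambda_2=\dots=\lambda_n$. So $\kappa_1=\kappa_0$, and part (b) applies. For a single
study, \eqref{eq:sharp} is an equality with $\kappa_0=1/2$.

Now let the studies split into independent groups of these types. The minimization
defining $z^*$ splits in the same way. Thus $\mu=\sum_l\mu_l$ and
$\kappa_0=\prod_l\kappa_{0,l}$, where $\mu_l$ and $\kappa_{0,l}$ are computed from
\eqref{eq:zstar} and \eqref{eq:k0} within group $l$, without renormalizing the
weights. Multiplying the weights of a group by a constant multiplies $\mu_l$ by that
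constant and leaves $D$ unchanged.

Let $S_l$ be the sum of $a_i^2/Z_i^2$ over group $l$ if all its $Z_i$ are positive, and
let $S_l=\infty$ otherwise. The cases already treated give
\[
\Pr(S_l\le\tau)\le\kappa_{0,l}\Pr(\mu_l^2/N_l^2\le\tau),\qquad\tau>0 .
\]
Pointwise inequalities between distribution functions of finite measures are
preserved under convolution. By independence and \eqref{eq:levy},
\[
T(x)=\Pr\Bigl(\sum_lS_l\le x^{-2}\Bigr)
\le\kappa_0\Pr\Bigl(\sum_l\mu_l^2/N_l^2\le x^{-2}\Bigr)=\kappa_0Q(\mu x).\tag*{\qed}
\]

\end{document}
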